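\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\irr}{\mathrm{irr}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
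\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\title{Bounded average ranks in families with universal torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We twist the family of all elliptic curves over $\Q$, or of all odd hyperelliptic Jacobians of a given genus, by an arbitrary polynomial in the coefficients, and show that the average size of the $2$-Selmer group stays bounded. For $p=3$ and $5$ we prove the corresponding bound for every family of polarized abelian varieties in which the $p$-part of the kernel of the polarization is the $p$-torsion of the universal elliptic curve. For these families this establishes the first moment case of a conjecture of Koymans and Smith, who proved their conjecture when the torsion module is constant. As an application, we bound the average rank in a family of abelian surfaces that is dense in a Hilbert modular surface for $\Q(\sqrt5)$.

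The proof runs a sieve of Erd\H{o}s inside the orbit counts of Bhargava, Gross and Shankar. Bruhat--Tits theory and Abhyankar's lemma supply the necessary uniformity at the bad primes.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

Let $\cA$ be an abelian variety over a rational function field $\Q(u_1,\dots,u_n)$, and order its specializations $\cA_b$, for $b\in\Z^n$, by height. Is their average rank bounded? The usual way to answer this is to bound the average size of a Selmer group. Koymans and Smith \cite{KS} have conjectured that the order of magnitude of every Selmer moment is dictated by the Tamagawa ratios of the subgroups of the generic torsion module. In particular, the moments should be bounded when that module is irreducible and the local conditions are self-dual.

A Selmer group is determined by a Galois module and a collection of local conditions. Existing methods allow one of the two to vary a great deal.

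Suppose first that the module is constant. Koymans, Pagano and Sofos \cite{KPS} treated polynomial twists of a fixed elliptic curve with full rational $2$-torsion, and Koymans and Smith \cite[Theorems 1.3 and 1.4]{KS} proved their conjecture for all constant modules. In \cite[Theorem 1.5]{KS} they also combine this with counts of cubic fields, for the twists of a fixed variety with a $3$-isogeny.

At the other extreme is the torsion of the universal elliptic curve or hyperelliptic Jacobian. Here first moments were obtained from the geometry of numbers by Bhargava and Shankar \cite{BS2,BS3,BS5} and by Bhargava and Gross \cite{BG}. The same orbit spaces can describe Selmer groups of other abelian varieties: Laga \cite{Laga} used binary quartic forms for the polarization of a Prym surface, and there are related results in \cite{ABS,Oller}. In Laga's family the local condition at a large prime $\ell$ is that of an elliptic curve unless $\ell^2$ divides the discriminant of that curve. On average, only boundedly many conditions are therefore altered.

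In this paper the module is the universal one and the local conditions are altered along an arbitrary divisor. A typical member of height $X$ may then have $\asymp\log\log X$ altered conditions. Simply discarding them bounds the average rank by $O(\log\log X)$. We replace this by $O(1)$.

\subsection{Statement of results}

Fix integers $g\ge1$ and $m\ge0$, and real numbers $w_1,\dots,w_m>0$. We use parameters $b=(a,t)$, with $a=(a_2,\dots,a_{2g+1})$ and $t=(t_1,\dots,t_m)$. Let $J_a$ be the Jacobian of
\[
y^2=f_a(x)=x^{2g+1}+a_2x^{2g-1}+\dots+a_{2g+1},
\]
and let $\Delta\in\Z[a]$ be the discriminant of $f_a$. When $g=1$ we write $E$ in place of $J$. Put
\[
\height(b)=\max\bigl(\max_i|a_i|^{1/2i},\ \max_j|t_j|^{1/w_j}\bigr).
\]
By a \textsf{family} we mean an abelian scheme over the open set $\{D\neq0\}\subset\A^{2g+m}_\Q$, for some nonzero $D\in\Z[a,t]$. Averages are taken over
\[
\sE_{<X}=\{b\in\Z^{2g+m}\mid D(b)\ne0,\ \height(b)<X\}.
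\]

\begin{theorem}\label{thm:twist}
Let $P\in\Z[a,t]$ be any nonzero polynomial and take $D=P\Delta$. Then the quadratic twists $J_a^{P(b)}$ satisfy
\[
\limsup_{X\to\infty}\frac{1}{\#\sE_{<X}}\sum_{b\in\sE_{<X}}\#\Sel_2J_a^{P(b)}<\infty .
\]
\end{theorem}

The rank over a multiquadratic field is a sum of ranks of quadratic twists, which gives the following.

\begin{corollary}
For any nonzero $P_1,\dots,P_r\in\Z[a,t]$, the average rank of $J_a$ over the varying field $\Q(\sqrt{P_1(b)},\dots,\sqrt{P_r(b)})$ is bounded.
\end{corollary}

For example, elliptic curves have bounded average rank over $\Q(\sqrt{\Delta})$. For elliptic curves over a fixed multiquadratic field, see Paterson \cite{Paterson}.

At odd primes the abelian variety need have no relation to $E$ other than a common torsion subgroup.

\begin{theorem}\label{thm:pol}
Let $g=1$ and $p\in\{3,5\}$. Let $\cA$ be a family of any dimension with a polarization $\lambda$. Suppose that over $\Q(a,t)$ the $p$-primary part of $\ker\lambda$ is isomorphic to $E[p]$. Then the $p$-primary part of $\Sel_\lambda\cA_b$ has bounded average size.
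\end{theorem}

For elliptic curves the two theorems read as follows.

\begin{corollary}\label{cor:KS}
Let $g=1$ and let $\mathcal E$ be an elliptic curve over $\Q(a,t)$, given by a Weierstrass equation over $\Z[a,t]$ with discriminant $D$. Suppose that either $p=2$ and $\mathcal E$ is a quadratic twist of $E$, or $p\in\{3,5\}$ and $\mathcal E[p]\simeq E[p]$. Then for $0\le\kappa\le1$ we have
\[
\frac1{\#\sE_{<X}}\sum_{b\in\sE_{<X}}(\#\Sel_p\mathcal E_b)^\kappa\asymp1 .
\]
In particular the average rank of $\mathcal E_b$ is bounded.
\end{corollary}

Since $E[p]$ is irreducible, this is the range $\kappa\le1$ of \cite[Conjecture 1]{KS} for these families and heights. It applies, for instance, to the pencils of all curves $3$- or $5$-congruent to $E$ \cite{RS,FisherHessian}, with $E$ varying as well.

Our last result concerns abelian surfaces with real multiplication.

\begin{theorem}\label{thm:RM}
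Let $g=m=1$, and let $S$ be the abelian surface over $\Q(a_2,a_3,t)$ constructed in \S\ref{sec:geometry}. It is geometrically simple and has real multiplication by $\Z[\frac{1+\sqrt5}2]$ over $\Q(\sqrt5)(a_2,a_3,t)$. Its specializations are Zariski dense in a Hilbert modular surface. The average of $5^{\rk S_b(\Q)/2}$ is bounded. Consequently the average ranks of $S_b$ over $\Q$ and over $\Q(\sqrt5)$ are bounded.
\end{theorem}

\subsection{Methods}

Each Selmer group above lies in $\HH^1(\Q,J_a[p])$. As in \cite{BS2,BG}, and as in \cite{Laga} for a polarization, we represent its elements by rational orbits in a representation $V$. At a prime $\ell$ dividing $D(b)$ but not $\Delta(a)$, a Selmer class may be ramified. Its orbit then has no integral point. Such classes cannot be neglected.

We show that if $\ell$ divides $D(b)$ exactly once, then the orbit has a representative with denominator $\ell^c$, and the local condition is a congruence modulo $\ell^{c'}$. The exponents $c$ and $c'$ do not depend on $\ell$. Neither fact uses equations for $\cA$ or any knowledge of its reduction type. Self-duality then implies that the weighted volume of these representatives is at most the volume of the corresponding set of parameters. Imposing the true local condition at $\ell$ therefore costs nothing on average.

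We can do this for a set of primes whose product is a small power of $X$. The remaining prime factors of $D(b)$ are handled by the method of Erd\H{o}s \cite{Erdos} and Nair--Tenenbaum \cite{NT}. The use of that method for Selmer groups is due to \cite{KPS,KS}, where the small primes are treated by character sums attached to the constant module.

\begin{remark}
We obtain bounds that depend on the family, and not exact averages. We say nothing about moments with $\kappa>1$. For $p=2$, an isomorphism $\mathcal E[2]\simeq E[2]$ need not respect the obstruction maps, and this is why we only consider twists in that case. The case $p=5$ uses the preprint \cite{BS5}.
\end{remark}

\subsection{Organization}

The representations are recalled in \S\ref{sec:rep} and the surface $S$ is constructed in \S\ref{sec:geometry}. In \S\ref{sec:orbits} we isolate the local hypothesis common to all our families. The uniform local statements are proved in \S\ref{sec:integral} and the orbits are counted in \S\ref{sec:count}. The theorems are deduced in \S\ref{sec:proof}.

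\subsection{Notation}

The letter $p$ is reserved for the prime of the descent, and $\ell$ denotes a varying prime. We normalize $\ord$ on $\overline{\Q}_\ell$ by $\ord\ell=1$. We write $\omega(n)$ for the number of prime factors of $n$. Put
\[
d_0=\sum_{i=2}^{2g+1}2i,\qquad d=d_0+w_1+\dots+w_m,
\]
so that $\#\sE_{<X}\asymp X^d$ for large $X$. Implied constants may depend on the family and on the weights. They never depend on $X$ or $\ell$.

\section{Representation theory}\label{sec:rep}

\subsection{The representations}

We use a split semisimple group $G$, a representation $V$ and an integer $k$, chosen as follows. The integral structures are those of the papers cited.

\begin{itemize}
\item For $p=2$ and any $g$, the group $G$ is the special orthogonal group of $\sum_{i=1}^{2g+1}x_ix_{2g+2-i}$. The space $V$ consists of the self-adjoint operators of trace zero, and $k=1$ \cite{BG}.
\item For $p=3$ and $g=1$, the group $G=\PGL_3$ acts on ternary cubic forms, with the action twisted by $\det^{-1}$. Here $k=2$ \cite{BS3}.
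\item For $p=5$ and $g=1$, the space $V$ consists of quintuples of alternating $5\times5$ matrices, and
\[
G=\{(\gamma_1,\gamma_2)\in\GL_5^2\mid\det(\gamma_1)^2\det\gamma_2=1\}/\{(z,z^{-2})\}.
\]
Here $k=10$ \cite{BS5}.
\end{itemize}

Write $\sB$ for the affine space with coordinates $a$, and $\sB^{\rs}$ for its open subset $\{\Delta\ne0\}$. Let $M=J[p]$, a finite \'etale group scheme over $\sB^{\rs}$, and write $\#M$ for its order. The following facts are taken from \cite{BG,BS3,BS5}. For $p=3,5$ see also \cite{FisherInv,BH}.

\begin{proposition}\label{prop:rep}
Over $\Q$ the following hold.
\begin{enumerate}
\item $\Q[V]^G=\Q[a_2,\dots,a_{2g+1}]$, with $a_i$ homogeneous of degree $ki$, and $\dim V=kd_0/2$. The invariant map $\pi\colon V\to\sB$ has a section $\sigma$, given by the distinguished orbit if $p=2$ and by Weierstrass models otherwise.
\item The stabilizer of $\sigma|_{\sB^{\rs}}$ is $M$. The map $(\gamma,a)\mapsto\gamma\sigma(a)$ makes $G\times\sB^{\rs}$ an $M$-torsor over $V^{\rs}=\pi^{-1}(\sB^{\rs})$.
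\item The Jacobian of this map, with respect to invariant top forms, is a nonzero rational constant.
\item $G$ has class number one, and $\HH^1(\Q,G)\to\prod_v\HH^1(\Q_v,G)$ has trivial kernel.
\end{enumerate}
\end{proposition}

Let $F$ be a field of characteristic zero, let $a\in\sB^{\rs}(F)$ and put $V_a=\pi^{-1}(a)$. The fibre of the torsor over $v\in V_a(F)$ defines a class $[v]\in\HH^1(F,M_a)$. This gives a bijection
\begin{equation}\label{eq:orbits}
G(F)\backslash V_a(F)\simeq\ker\bigl(\HH^1(F,M_a)\to\HH^1(F,G)\bigr).
\end{equation}

We call $v\in V^{\rs}(\Q)$ \textsf{irreducible} if $[v]\neq0$, and we use the superscript $\irr$ for the set of such elements. For $p=2$, the class $[v]$ vanishes exactly when there is a rational isotropic subspace $W$ of dimension $g$ with $vW\subset W^\perp$. For odd $p$, it vanishes exactly when the genus one curve of $v$ has a rational flex. Irreducibility is thus unaffected by scaling $v$.

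\subsection{Integral structures}\label{sec:N}

We fix an integer $N$ divisible by $30$, and enlarge it finitely many times below. By spreading out, we may assume that $G$ is split semisimple over $\Z[1/N]$ and that Proposition \ref{prop:rep}(2) holds over this ring. We may also assume that the constant in (3) is a unit of $\Z[1/N]$, and that $\sigma(\sB(\Z))\subset N^{-1}V(\Z)$.

For $\ell\nmid N$ we give $V(\Z_\ell)$ and $\sB(\Z_\ell)$ volume $1$. We give $G(\Z_\ell)$ volume $\#G(\F_\ell)/\ell^{\dim G}$, which is at most $1$. Parts (2) and (3) yield the usual change of variables formula (compare \cite[\S3.4]{BS2}). For measurable $\psi\ge0$ on $V(\Q_\ell)$ it reads
\begin{equation}\label{eq:jac}
\int\psi\,dv=\int_{\sB^{\rs}(\Q_\ell)}\frac1{\#M_a(\Q_\ell)}\sum_{v\in G(\Q_\ell)\backslash V_a(\Q_\ell)}\int_{G(\Q_\ell)}\psi(\gamma v)\,d\gamma\,da .
\end{equation}

\section{Geometry}\label{sec:geometry}

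This section is needed only for Theorem \ref{thm:RM}. We take $g=m=1$ and $K=\Q(a_2,a_3,t)$. Dihedral covers are a classical source of real multiplication; see \cite{Mestre,Ellenberg}. What we need is a particular $K$-form of one such construction.

\subsection{A family of curves}

Let $K'=K(\sqrt{f_a(t)})$. The point $Q=(t,\sqrt{f_a(t)})\in E(K')$ has infinite order. Let $\xi\in K'(E)$ be the function with
\[
\operatorname{div}\xi=(5Q)-(-5Q)-5(Q)+5(-Q),\qquad \xi(O)=1 .
\]
Both $[-1]^*$ and the nontrivial automorphism of $K'/K$ send $\xi$ to $\xi^{-1}$. Let $u^5=\xi$, and extend both automorphisms to $K'(E)(u)$ by $u\mapsto u^{-1}$. We obtain two commuting involutions.

The fixed field of the second is the function field of a curve $C/K$, with a map $h\colon C\to E$ of degree $5$. The first gives an involution $\iota$ of $C$, defined over $K$ and lifting $[-1]$. The map $h$ is totally ramified over $\pm5Q$ and unramified elsewhere, so $C$ has genus $5$.

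Over $\overline K$ let $\alpha$ be the automorphism $u\mapsto\zeta_5u$. Then $\iota\alpha\iota=\alpha^{-1}$. An element of $\operatorname{Gal}(\overline K/K)$ that sends $\zeta_5$ to $\zeta_5^j$ sends $\alpha$ to $\alpha^{\pm j}$.

\subsection{A family of abelian surfaces}

Since $h$ is totally ramified somewhere, $h^*\colon E\to\operatorname{Jac}(C)$ is injective. Hence $\Pi=\ker h_*$ is an abelian fourfold. The polarization induced on $\Pi$ has kernel $\Pi\cap h^*E=h^*E[5]$. Define
\[
S=(1-\iota)\Pi,
\]
and let $\lambda$ be the polarization induced on $S$. Write $S^{(5)}$ for the quadratic twist of $S$ by $5$.

\begin{proposition}\label{prop:S}
\begin{enumerate}
\item $S$ is an abelian surface with an action of $\Z[\frac{1+\sqrt5}{2}]$ defined over $K(\sqrt5)$.
\item The $5$-primary part of $\ker\lambda$ is $h^*E[5]$.
\item There is a $K$-isogeny $\vartheta\colon S\to S^{(5)}$ with kernel $h^*E[5]$. Its composite with its twist $S^{(5)}\to S$ is $[\pm5]$.
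\item The family $S$ has two moduli. Hence it is dense in a Hilbert modular surface, and $S$ is geometrically simple.
\end{enumerate}
\end{proposition}

\begin{proof}
On $\Pi$ we have $1+\alpha+\dots+\alpha^4=0$. So $\alpha-\alpha^{-1}$ is an isogeny of $\Pi$, and it anticommutes with $\iota$. The varieties $(1\pm\iota)\Pi$ are therefore geometrically isogenous, and both are surfaces. The endomorphism $\alpha+\alpha^{-1}$ commutes with $\iota$, is defined over $K(\sqrt5)$, and is a root of $T^2+T-1$. This proves (1).

The two eigenspaces of $\iota$ on the $5$-adic Tate module of $\Pi$ are orthogonal for the polarization. The $(-1)$-eigenspace is the Tate module of $S$. Since $\iota$ acts as $-1$ on $h^*E[5]$, we obtain (2).

The Gauss sum $\vartheta=\alpha+\alpha^{-1}-\alpha^2-\alpha^{-2}$ satisfies $\vartheta^2=5$ on $S$, so it has degree $25$. It kills $h^*E[5]$, on which $\alpha$ acts trivially. Galois acts on $\vartheta$ through the character of $\Q(\sqrt5)$. This proves (3).

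For (4), consider the dihedral cover $C\to E/\{\pm1\}=\mathbb P^1$. Its five branch points are $x(E[2])$ and $x(5Q)$, and they move with two moduli. The codifferential of the period map of $\Pi$ is given by multiplying differentials and projecting to the invariant quadratic differentials on $C$. The latter form a space of dimension $2$.

Let $\omega_0=h^*(dx/y)$. For $1\le i\le4$, let $r_i$ be a function on $E$ with divisor
\[
((5-2i)Q)-(5Q)+i(Q)-i(-Q).
\]
The differentials $\omega_i=u^ir_i\omega_0$ are regular, and they form a basis of the cotangent space of $\Pi$. Comparing divisors shows that $\omega_1\omega_4$ and $\omega_2\omega_3$ are nonzero multiples of
\[
\frac{x-x(3Q)}{x-x(5Q)}\,\omega_0^2\qquad\text{and}\qquad\frac{x-x(Q)}{x-x(5Q)}\,\omega_0^2
\]
respectively. These are invariant and linearly independent. So $\Pi$ has two moduli. The same holds for $S$, because $\Pi$ is geometrically isogenous to $S^2$. Finally, the generic abelian surface on a Hilbert modular surface is geometrically simple.
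\end{proof}

\section{Orbit parametrization}\label{sec:orbits}

We return to general $(p,g)$ as in \S\ref{sec:rep}. Let $\cA$ be a family over $\{D\neq0\}$, where $\Delta$ divides $D$. Suppose that we are given an embedding $M\hookrightarrow\cA$. We may assume that $D$ is squarefree in $\Q[a,t]$. After enlarging $N$, both $\cA$ and the embedding extend to
\[
U=\Spec\Z[1/N][a,t][1/D].
\]
For a field $F$ of characteristic zero and $b\in U(F)$, put
\[
L_b(F)=\ker\bigl(\HH^1(F,M_b)\to\HH^1(F,\cA_b)\bigr).
\]
This is the Kummer image for the isogeny $\cA_b\to\cA_b/M_b$. For $b\in U(\Q)$ we write $\Sel_b$ for the Selmer group of this isogeny. It consists of the classes in $\HH^1(\Q,M_b)$ that lie in $L_b(\Q_v)$ at every place $v$.

\begin{definition}
The pair $(\cA,M)$ is \textsf{unobstructed} if the following hold for all $\ell\nmid N$ and all $b\in U(\Q_\ell)$:
\begin{enumerate}
\item every element of $L_b(\Q_\ell)$ has trivial image in $\HH^1(\Q_\ell,G)$;
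\item $\#L_b(\Q_\ell)\le\#M_b(\Q_\ell)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:unob}
The pair $(\cA,M)$ is unobstructed in each of the following cases.
\begin{enumerate}
\item $p=2$ and $\cA$ is a quadratic twist of $J$, with the natural identification $M=\cA[2]$.
\item $p$ is odd and $M$ is the $p$-primary part of the kernel of a polarization $\lambda$ of $\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Kummer images of an isogeny and of its dual are orthogonal under local Tate duality \cite[I.\S3]{Milne}. In both cases $L_b(\Q_\ell)$ is therefore isotropic for the cup product attached to a perfect alternating pairing $M_b\times M_b\to\mu_p$. For $\ell\neq p$ we have $\#\HH^1(\Q_\ell,M_b)=\#M_b(\Q_\ell)^2$. The second condition follows.

We check the first condition in case (1). The twist of $J_a$ by $c$ is $J_{a'}$, where $a_i'=c^ia_i$. By \cite{BG}, every class in its Kummer image is represented by an operator $v'\in V_{a'}(\Q_\ell)$. Scaling by $c^{-1}$ identifies $V_{a'}$ with $V_a$ and preserves the distinguished orbit. On stabilizers it induces the natural identification of $2$-torsion, since the stabilizer of an operator is the group of norm one square roots of $1$ in the algebra that it generates. So $c^{-1}v'\in V_a(\Q_\ell)$ represents the same class.

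In case (2), the pairing on $M_b=E_b[p]$ coming from $\lambda$ is a nonzero multiple of the Weil pairing, because $M_b$ has dimension $2$. Thus $x\cup x=0$ for all $x\in L_b(\Q_\ell)$. The action on the ambient space of the genus one curve defines a surjection $G\to\PGL_p$. Its kernel is trivial if $p=3$ and is $\SL_5$ if $p=5$. It therefore suffices to show that $x$ has trivial image in $\HH^1(\Q_\ell,\PGL_p)\subset\operatorname{Br}(\Q_\ell)[p]$. This image is the period--index obstruction $\operatorname{Ob}(x)$. The obstruction is a quadratic form whose associated bilinear form is, up to sign, the cup product \cite{ONeil}, \cite[\S4]{PR}. Hence $2\operatorname{Ob}(x)=0$. As $p$ is odd, $\operatorname{Ob}(x)=0$.
\end{proof}

From now until the end of \S\ref{sec:general} we fix an unobstructed pair $(\cA,M)$. We enlarge $N$ so that it is divisible by $\#\GL_{2\dim\cA}(\F_p)$ and by $\#\GL_{2g}(\F_p)$.

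\section{Integral orbit representatives}\label{sec:integral}

Throughout this section $\ell\nmid N$.

\subsection{Bounded denominators}

\begin{lemma}\label{lem:good}
If $b=(a,t)\in U(\Z_\ell)$, then every class in $L_b(\Q_\ell)$ is represented in $V_a(\Z_\ell)$.
\end{lemma}

\begin{proof}
The isogeny $\cA_b\to\cA_b/M_b$ is finite \'etale over $\Z_\ell$, so the class comes from $\HH^1(\Z_\ell,M_b)$. By Lang's theorem $\HH^1(\Z_\ell,G)$ is trivial. Since $V_a=G/M_b$ over $\Z_\ell$, the class comes from $V_a(\Z_\ell)$.
\end{proof}

Let $F/\Q_\ell$ be a finite extension. For $\gamma\in G(F)$, let $-\|\gamma\|$ be the least valuation of a matrix entry of $\gamma$ acting on $V$.

\begin{lemma}\label{lem:proper}
For every integer $c\ge0$ there is a constant $c_1$, independent of $\ell$ and $F$, with the following property. If $v$ and $\gamma v$ lie in $\ell^{-c}V(\mathcal O_F)$ and $\ord\Delta(\pi(v))\le1$, then $\|\gamma\|\le c_1$.
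\end{lemma}

\begin{proof}
By Proposition \ref{prop:rep}(2), the morphism $G\times V^{\rs}\to V^{\rs}\times V^{\rs}$ given by $(\gamma,v)\mapsto(\gamma v,v)$ is finite over $\Z[1/N]$. Each matrix entry of $\gamma$ thus satisfies a fixed monic equation. Its coefficients are polynomials over $\Z[1/N]$ in $\Delta(\pi(v))^{-1}$ and in the coordinates of $v$ and $\gamma v$. Under our hypotheses their valuations are bounded below.
\end{proof}

\begin{proposition}\label{prop:denom}
There is an integer $c\ge0$, independent of $\ell$, with the following property. If $a\in\sB(\Z_\ell)$ and $\ord\Delta(a)\le1$, then every $G(\Q_\ell)$-orbit in $V_a(\Q_\ell)$ meets $\ell^{-c}V(\Z_\ell)$.
\end{proposition}

\begin{proof}
Let $v\in V_a(\Q_\ell)$. Write $v=\gamma\sigma(a)$ with $\gamma\in G(F)$, where $F$ is the splitting field of the torsor attached to $v$. The group $\operatorname{Gal}(F/\Q_\ell)$ embeds in $\F_p^{2g}\rtimes\GL_{2g}(\F_p)$, so $F/\Q_\ell$ is tame.

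Let $\mathfrak B_F$ be the Bruhat--Tits building of $G$ over $F$, and let $x_0$ be the vertex fixed by $G(\mathcal O_F)$. We normalize the metric using $\ord$ and a fixed Weyl-invariant inner product on cocharacters. The weights of $V$ span the character space and sum to zero. The Cartan decomposition therefore gives
\begin{equation}\label{eq:dist}
\|\beta\|\asymp\operatorname{dist}(x_0,\beta x_0)\qquad(\beta\in G(F)),
\end{equation}
uniformly in $\ell$ and $F$.

For $\tau\in\operatorname{Gal}(F/\Q_\ell)$, the element $\gamma^{-1}\tau(\gamma)$ fixes $\sigma(a)\in V(\Z_\ell)$. By Lemma \ref{lem:proper} and \eqref{eq:dist}, the Galois orbit of $\gamma x_0$ has bounded diameter. Its circumcentre is a Galois-fixed point at bounded distance from $\gamma x_0$.

For a tame Galois extension, the fixed points of the Galois group in $\mathfrak B_F$ form the building $\mathfrak B_{\Q_\ell}$. This is Rousseau's theorem; see \cite{Prasad}. Every point of $\mathfrak B_{\Q_\ell}$ lies within the diameter of an alcove of the orbit $G(\Q_\ell)x_0$. Hence there is $\beta\in G(\Q_\ell)$ for which $\|\beta^{-1}\gamma\|$ is bounded. Then $\beta^{-1}v=\beta^{-1}\gamma\sigma(a)$ is the required representative.
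\end{proof}

We fix this $c$ for the rest of the paper.

\subsection{Uniform local constancy}

Let $\Sigma_\ell$ be the set of pairs $(v,t)\in\ell^{-c}V(\Z_\ell)\times\Z_\ell^m$ such that $b=(\pi(v),t)$ is integral, $\ord D(b)=1$, and $[v]\in L_b(\Q_\ell)$.

\begin{proposition}\label{prop:constant}
For every sufficiently large integer $c_2$, independently of $\ell$, the set $\Sigma_\ell$ is stable under translation by $\ell^{c_2}(V(\Z_\ell)\times\Z_\ell^m)$.
\end{proposition}

\begin{proof}
Since $\ell\ne p$, we have $\cA_b(\Q_\ell)\otimes\Q_p/\Z_p=0$. It follows that
\[
L_b(\Q_\ell)=\ker\bigl(\HH^1(\Q_\ell,M_b)\to\HH^1(\Q_\ell,\cA_b[p^\infty])\bigr).
\]
Whether $[v]$ lies in this group depends only on the Galois modules $M_b\subset\cA_b[p^i]$, for $i\ge1$, and on the torsor attached to $v$.

Let $y\in\Sigma_\ell$ and $y'\in V(\Z_\ell)\times\Z_\ell^m$. Put $R=\Z_\ell[[z]]$ and $y(z)=y+\ell^{c_2-1}zy'$. If $c_2$ is large in terms of $c$ and the degree of $\pi$, then the parameter $b(z)$ of $y(z)$ is congruent to $b(0)$ modulo $\ell^2R$. So $D(b(z))\in\ell R^\times$, and $b(z)$ is a point of $U$ over $R[1/\ell]$.

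Pull back $M$, the groups $\cA[p^i]$ and the torsor of Proposition \ref{prop:rep}(2) to $R[1/\ell]$. By the choice of $N$, the monodromy groups of these finite \'etale covers have order prime to $\ell$. We apply Abhyankar's lemma to the complete regular local ring $R$ \cite[XIII, \S5]{SGA1}. It shows that each of these covers splits after adjoining a root of $\ell$ and making an unramified extension of $\Z_\ell$.

The action of $\pi_1(\Spec R[1/\ell])$ on all these objects therefore factors through $\operatorname{Gal}(\overline\Q_\ell/\Q_\ell)$. Their fibres at $z=0$ and at $z=\ell$ are thus compatibly isomorphic. Hence $y(\ell)=y+\ell^{c_2}y'$ lies in $\Sigma_\ell$.
\end{proof}

\subsection{The local weights}

For $v\in V(\Q_\ell)$ put
\[
\mu_\ell(v)=\#\{\gamma\in G(\Z_\ell)\backslash G(\Q_\ell)\mid\gamma v\in\ell^{-c}V(\Z_\ell)\}.
\]
This number depends only on the $G(\Q_\ell)$-orbit of $v$. On $\Sigma_\ell$ it is positive, and it is finite by Lemma \ref{lem:proper}. Define $\varphi_\ell(v,t)=\mu_\ell(v)^{-1}$ on $\Sigma_\ell$, and $\varphi_\ell=0$ elsewhere. Put
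\[
\rho(\ell)=\vol\{b\in\Z_\ell^{2g+m}\mid\ell\text{ divides }D(b)\}.
\]

\begin{proposition}\label{prop:weight}
The function $\varphi_\ell$ is $G(\Z_\ell)$-invariant and takes values in $[0,1]$. It is periodic modulo $\ell^{c_2}(V(\Z_\ell)\times\Z_\ell^m)$, for some $c_2$ independent of $\ell$. Moreover $\int\varphi_\ell\,dv\,dt\le\rho(\ell)$.
\end{proposition}

\begin{proof}
The first sentence is clear. Let $(v,t)$ and $(v',t')$ be points of $\Sigma_\ell$ that are congruent modulo $\ell^{c_2}$, with $c_2\ge c_1$. If $\gamma v\in\ell^{-c}V(\Z_\ell)$, then $\|\gamma\|\le c_1$ by Lemma \ref{lem:proper}. So $\gamma v'\in\ell^{-c}V(\Z_\ell)$ as well. By symmetry $\mu_\ell(v)=\mu_\ell(v')$. Together with Proposition \ref{prop:constant}, this gives periodicity.

The integral of $\gamma\mapsto\varphi_\ell(\gamma v,t)$ over $G(\Q_\ell)$ equals $\vol G(\Z_\ell)\le1$ if the orbit meets $\Sigma_\ell$. Otherwise it is zero. So \eqref{eq:jac} gives
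\[
\int\varphi_\ell\,dv\,dt\le\int_{b\in\Z_\ell^{2g+m},\ \ord D(b)=1}\frac{\#L_b(\Q_\ell)}{\#M_b(\Q_\ell)}\,db\le\rho(\ell).\qedhere
\]
\end{proof}

\section{Counting integral orbits}\label{sec:count}

\subsection{Fundamental sets and the cusp}

Put $\height(v)=\height(\pi(v),0)$. Scaling $v$ by $n>0$ multiplies its height by $n^{k/2}$.

We use the reduction theory of \cite{BG,BS3,BS5}. It provides a fundamental domain $\mathcal F$ for $G(\Z)\backslash G(\R)$ contained in a Siegel set. The torus component $\tau$ of an element of $\mathcal F$ has coordinates $s_i\gg1$. Haar measure has density $\prod s_i^{-e_i}$ with respect to $\prod d^\times s_i$, where all $e_i>0$.

It also provides a compact set $G_0\subset G(\R)$ with nonempty interior, and sets $R(Y)\subset V(\R)$. The set $R(Y)$ meets every $G(\R)$-orbit in $V^{\rs}(\R)$ of height less than $Y$. Its elements have coordinates $O(Z)$, where $Z=Y^{2/k}$.

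Choose a basis of $V(\Z)$ consisting of weight vectors. There is a fixed cube $\Omega$ such that
\begin{equation}\label{eq:box}
\gamma G_0R(Y)\subset\tau Z\Omega\qquad(\gamma\in\mathcal F).
\end{equation}
The box on the right has volume $\asymp Z^{\dim V}=Y^{d_0}$. Let $v_{\min}$ be the coordinate of minimal weight. Up to a constant factor, the corresponding side of the box is the shortest.

\begin{proposition}[Bhargava--Gross, Bhargava--Shankar]\label{prop:cusp}
There is $\delta_0>0$ such that for $Y\ge1$,
\[
\int_{\mathcal F}\#\{v\in V(\Z)^{\irr}\cap\gamma G_0R(Y)\mid v_{\min}=0\}\,d\gamma\ll Y^{d_0-\delta_0}.
\]
\end{proposition}

\begin{proof}
For $p=2$ this is the cusp estimate of \cite[\S10]{BG}. For $p=5$ it is \cite[Proposition 18]{BS5}.

For $p=3$ we extract it from \cite[\S2.2]{BS3}. The density is $s_1^{-6}s_2^{-6}$. The coefficients of $x^3$, $x^2y$, $x^2z$ and $xy^2$ have weights
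\[
s_1^{-6}s_2^{-3},\qquad s_1^{-3}s_2^{-3},\qquad s_1^{-3},\qquad s_2^{-3}.
\]
If the first two coefficients and one of the last two vanish, then $(1:0:0)$ is a flex or a singular point. Irreducible forms therefore occur only when $s_1,s_2\ll Z^{1/3}$. In that range all sides of the box but the first two are $\gg1$. The integrand is then $O(Z^9s_1^6s_2^3+Z^8s_1^9s_2^6)$, and the integral is $O(Z^9\log2Z)$.
\end{proof}

\subsection{Congruence conditions}

Suppose that a function $\Phi$ on a lattice $\Lambda$ is given as a finite sum $\sum\Phi_i$, where $\Phi_i$ is periodic modulo $n_i\Lambda$. We write $\avg\Phi$ for its mean value, and put $\mathcal N(\Phi)=\sum n_i\max|\Phi_i|$. If $\Lambda$ is a standard lattice and $\mathcal Q$ is a box whose sides all have length at least $T\ge1$, then
\begin{equation}\label{eq:lattice}
\sum_{\Lambda\cap\mathcal Q}\Phi=\vol(\mathcal Q)\bigl(\avg\Phi+O(\mathcal N(\Phi)/T)\bigr).
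\end{equation}

\begin{proposition}\label{prop:count}
There is $\delta>0$ with the following property. Let $n\ge1$ be an integer. Let $\Phi$ be a function as above on $n^{-1}V(\Z)\times\Z^m$, and suppose that it is nonnegative and $G(\Z)$-invariant. Then for $X\ge1$,
\[
\sum_{\substack{(v,t)\in G(\Z)\backslash(n^{-1}V(\Z))^{\irr}\times\Z^m\\ \height(\pi(v),t)<X}}\Phi(v,t)\ll n^{\dim V}X^d\bigl(\avg\Phi+X^{-\delta}\mathcal N(\Phi)\bigr),
\]
uniformly in $n$ and $\Phi$.
\end{proposition}

\begin{proof}
After scaling by $n$, we are summing over $v\in V(\Z)$ of height less than $Y=n^{k/2}X$. Note that $Y^{d_0}=n^{\dim V}X^{d_0}$. For each such $v$, unfolding gives
\[
\int_{\mathcal F}\#\bigl(G(\Z)v\cap\gamma G_0R(Y)\bigr)\,d\gamma\ge\frac{\vol(G_0)}{\#M},
\]
because the stabilizer of $v$ has order at most $\#M$. The sum to be bounded is therefore
\[
\ll\int_{\mathcal F}\ \sum_{|t_j|<X^{w_j}}\ \sum_{v\in V(\Z)^{\irr}\cap\gamma G_0R(Y)}\Phi(n^{-1}v,t)\,d\gamma .
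\]

Choose $\varepsilon>0$ so small that all sides of the box in \eqref{eq:box} are $\gg Z^{1/2}$ whenever $\max s_i\le Z^\varepsilon$. On that part of $\mathcal F$ we use $\Phi\ge0$ to extend the sum to the whole box. Then \eqref{eq:lattice} gives the stated bound.

The rest of $\mathcal F$ has measure $O(Z^{-\varepsilon'})$ for some $\varepsilon'>0$. There we use $\Phi\le\mathcal N(\Phi)$. If the box contains a lattice point with $v_{\min}\ne0$, then all its sides are $\gg1$, and it contains $O(Y^{d_0})$ lattice points. The points with $v_{\min}=0$ are covered by Proposition \ref{prop:cusp}. Both contributions save a power of $Y\ge X$.
\end{proof}

\subsection{The sieve}

Put $\tilde D(v,t)=D(\pi(v),t)$. Since $G$ is connected and semisimple, every irreducible factor of $\tilde D$ is $G$-invariant. Such a factor is therefore a polynomial in $a$ and $t$. So $\tilde D$ is squarefree, just as $D$ is.

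The singular locus of a reduced hypersurface has codimension at least two. Hence, after a last enlargement of $N$, there is a constant $C_0$ such that the following hold for $\ell\nmid N$:
\begin{itemize}
\item each of $D$ and $\tilde D$ is divisible by $\ell$ with density at most $\min(\frac12,C_0/\ell)$;
\item each of $D$ and $\tilde D$ is divisible by $\ell^2$ with density at most $C_0/\ell^2$.
\end{itemize}
Write $\tilde\rho(\ell)$ for the density with which $\ell$ divides $\tilde D$. Lang's theorem gives $\#V_a(\F_\ell)=\#G(\F_\ell)$ for $a\in\sB^{\rs}(\F_\ell)$. Therefore
\begin{equation}\label{eq:rho}
1-\tilde\rho(\ell)=\vol(G(\Z_\ell))(1-\rho(\ell))\le1-\rho(\ell).
\end{equation}

Let $q$ and $q'$ be coprime squarefree integers, both prime to $N$, and let $z\ge1$. Define $\sE(q,q',z)$ to be the set of $b\in\sE_{<X}$ such that:
\begin{itemize}
\item every prime factor of $q$ divides $D(b)$ exactly once;
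\item $q'^2$ divides $D(b)$;
\item no prime $\ell\le z$ with $\ell\nmid Nqq'$ divides $D(b)$.
\end{itemize}
For such $b$, let $\Sel_b^q\subset\Sel_b$ be the subgroup of classes that are trivial at $\infty$ and at all primes dividing $ND(b)$ but not $q$.

\begin{proposition}\label{prop:sieve}
There is $\eta>0$ such that, uniformly for $qq'\le X^\eta$ and $1\le z\le X^\eta$,
\[
X^{-d}\sum_{b\in\sE(q,q',z)}\#\Sel_b^q\ll\prod_{\ell\mid q}\rho(\ell)\prod_{\ell\mid q'}\frac{C_0}{\ell^2}\prod_{\substack{\ell\le z\\ \ell\nmid Nqq'}}(1-\rho(\ell))+X^{-3\eta}.
\]
\end{proposition}

\begin{proof}
Put $n=Nq^c$ and $\Lambda=n^{-1}V(\Z)$. Let $b=(a,t)\in\sE(q,q',z)$, and let $x\in\Sel_b^q$ be nonzero. At every prime $\ell$, the class $x$ is represented by an element of $\Lambda\otimes\Z_\ell$:
\begin{itemize}
\item if $\ell\mid q$, because $(\cA,M)$ is unobstructed and Proposition \ref{prop:denom} applies;
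\item if $\ell\nmid ND(b)$, by Lemma \ref{lem:good};
\item at all other primes, by $\sigma(a)$.
\end{itemize}
The class is also trivial at $\infty$. By Proposition \ref{prop:rep}(4) and \eqref{eq:orbits}, we have $x=[v_0]$ for an irreducible $v_0\in V_a(\Q)$.

Since $G$ has class number one, the number of $\gamma\in G(\Z)\backslash G(\Q)$ with $\gamma v_0\in\Lambda$ is the product of the corresponding local numbers. It is therefore at least $\prod_{\ell\mid q}\mu_\ell(v_0)$. At most $\#M$ of these cosets give the same $G(\Z)$-orbit. Hence
\begin{equation}\label{eq:mass}
\sum_{v\in G(\Z)\backslash(G(\Q)v_0\cap\Lambda)}\ \prod_{\ell\mid q}\varphi_\ell(v,t)\ge\frac1{\#M}.
\end{equation}

Let $\mathcal P$ be the set of primes $\ell\le z$ not dividing $Nqq'$. Selberg's sieve \cite[Chapter 3 and Lemma 4.1]{HR} provides weights $\lambda_e\in[-1,1]$ with $\lambda_1=1$. They are supported on squarefree $e\le z$ with all prime factors in $\mathcal P$, and they satisfy
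\[
\sum_{e,e'}\lambda_e\lambda_{e'}\prod_{\ell\mid ee'}\tilde\rho(\ell)\ll\prod_{\ell\in\mathcal P}(1-\tilde\rho(\ell)).
\]
The implied constant depends only on $C_0$. On $\Lambda\times\Z^m$ define
\[
\Phi=\Bigl(\prod_{\ell\mid q}\varphi_\ell\Bigr)\cdot\mathbf 1_{q'^2\mid\tilde D}\cdot\Bigl(\sum_{e\mid\tilde D}\lambda_e\Bigr)^2,
\]
where divisibility is meant in $\Z[1/Nq]$. This function is nonnegative and $G(\Z)$-invariant. Its last two factors equal $1$ on the orbits appearing in \eqref{eq:mass}. So the number of pairs $(b,x)$ with $x\neq0$ is at most $\#M$ times the sum in Proposition \ref{prop:count}.

By the Chinese remainder theorem, Proposition \ref{prop:weight} and \eqref{eq:rho},
\[
\avg\Phi\ll q^{-c\dim V}\prod_{\ell\mid q}\rho(\ell)\prod_{\ell\mid q'}\frac{C_0}{\ell^2}\prod_{\ell\in\mathcal P}(1-\rho(\ell)).
\]
Expanding the square gives $\mathcal N(\Phi)\le q^{c+c_2}q'^2z^4$. Proposition \ref{prop:count} now yields the stated main term, with an error of $X^{-\delta+O(\eta)}$. This is $O(X^{-3\eta})$ if $\eta$ is small.

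The classes $x=0$ contribute $\#\sE(q,q',z)$. We bound this by applying \eqref{eq:lattice} on $\Z^{2g+m}$ to the function $\mathbf 1_{qq'^2\mid D}\cdot(\sum_{e\mid D}\lambda_e)^2$, with Selberg's weights now chosen for $\rho$. The result is the same bound.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{The general bound}\label{sec:general}

\begin{theorem}\label{thm:general}
If $(\cA,M)$ is unobstructed, then $\sum_{b\in\sE_{<X}}\#\Sel_b\ll X^d$.
\end{theorem}

\begin{proof}
Fix $\eta$ as in Proposition \ref{prop:sieve}, let $X$ be large, and put $y_j=X^{\eta/j}$.

We first decompose the parameters. For $b\in\sE_{<X}$, let $\ell_1<\dots<\ell_r$ be the primes dividing $D(b)$ but not $N$. Let $s=\ell_1\cdots\ell_i$ be the longest initial product that is at most $X^\eta$. If $i=r$ or $\ell_{i+1}>y_2$, set $j=1$. Otherwise define $j\ge2$ by $y_{j+1}<\ell_{i+1}\le y_j$. Then $j\ll\log X$, and:
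\begin{enumerate}
\item all prime factors of $s$ are at most $y_j$;
\item if $j\ge2$, then $s>X^{\eta/2}$;
\item the primes $\ell_{i+1},\dots,\ell_r$ exceed $y_{j+1}$.
\end{enumerate}
As $|D(b)|\le X^{O(1)}$, property (3) gives $r-i\ll j$. Write $s=qq'$, where $q$ collects the primes that divide $D(b)$ exactly once. Then $b\in\sE(q,q',y_{j+1})$.

The local cohomology groups at the places dividing $N\infty$ have bounded order. At the other primes, $\#L_b(\Q_\ell)\le\#M$. So there is a constant $C_1\geq1$ such that
\[
[\Sel_b:\Sel_b^q]\ll C_1^{\,j}(\#M)^{\omega(q')} .
\]
The index is also $\ll(\#M)^{\omega(D(b))}\ll X^{\eta}$.

We now apply Proposition \ref{prop:sieve} to each triple $(q,q',j)$. We use the first bound on the index for its main term, and the second bound for its error term. There are $O(X^\eta(\log X)^2)$ triples, so the error terms contribute $o(X^d)$.

To sum the main terms, put
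\[
W(y)=\prod_{\ell\le y,\ \ell\nmid N}(1-\rho(\ell)),\qquad \nu(\ell)=\frac{\rho(\ell)+\#M\,C_0\ell^{-2}}{1-\rho(\ell)}.
\]
Extend $\nu$ multiplicatively to squarefree integers prime to $N$. Since $y_j\le y_{j+1}^2$, we have $W(y_{j+1})\ll W(y_j)$. The main terms therefore contribute
\begin{equation}\label{eq:final}
\ll X^d\sum_jC_1^{\,j}\,W(y_j)\sum_s\nu(s),
\end{equation}
where $s$ is subject to (1) and (2).

We have $\nu(\ell)\ll1/\ell$ and $(1-\rho(\ell))(1+\nu(\ell))=1+O(\ell^{-2})$. Hence
\begin{equation}\label{eq:cancel}
W(y)\prod_{\ell\le y,\ \ell\nmid N}(1+\nu(\ell))\ll1 .
\end{equation}
This bounds the term $j=1$.

For $j\ge2$ we use Rankin's trick. Define $u$ by $e^{u/2}=2C_1$, and put $\theta=u/\log y_j$. By (2) we have $s^\theta\ge e^{uj/2}$. So
\[
\sum_s\nu(s)\le(2C_1)^{-j}\prod_{\ell\le y_j,\ \ell\nmid N}\bigl(1+\nu(\ell)\ell^\theta\bigr).
\]
For $\ell\le y_j$ we have $\ell^\theta-1\le e^u\theta\log\ell$. It follows that
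\[
\sum_{\ell\le y_j,\ \ell\nmid N}\nu(\ell)(\ell^\theta-1)\ll e^u\theta\log y_j=ue^u .
\]
Removing the factors $\ell^\theta$ thus changes the product by a bounded factor. By \eqref{eq:cancel}, the $j$th term of the sum in \eqref{eq:final} is $O(2^{-j})$. Summing over $j$ completes the proof.
\end{proof}

\subsection{Twists, polarizations and congruent curves}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Take $\cA=J^P$, so that $\Sel_b=\Sel_2J_a^{P(b)}$. Apply Lemma \ref{lem:unob}(1) and Theorem \ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pol}]
The module $E[p]$ is ramified along the irreducible divisor $\Delta=0$. So $\Delta$ divides $D$. Since $\{D\neq0\}$ is normal, the given isomorphism extends over it. The $p$-primary part of $\Sel_\lambda\cA_b$ is then $\Sel_b$. Apply Lemma \ref{lem:unob}(2) and Theorem \ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:KS}]
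Since $1\le(\#\Sel_p)^\kappa\le\#\Sel_p$, it suffices to bound the first moment. For odd $p$, apply Theorem \ref{thm:pol} to $p$ times the principal polarization.

For $p=2$, write $\mathcal E\simeq E^P$ with $P$ squarefree in $\Q[a,t]$. This curve has bad reduction along every component of $P\Delta=0$. So $P\Delta$ is invertible on $\{D\ne0\}$, and the isomorphism extends over that set. Now apply Theorem \ref{thm:twist}.
\end{proof}

\subsection{Real multiplication}

\begin{proof}[Proof of Theorem \ref{thm:RM}]
The geometric statements are contained in Proposition \ref{prop:S}. Choose $D$ so that $S$, $\lambda$ and $\vartheta$ extend over $\{D\neq0\}$. By parts (2) and (3) of that proposition, $\Sel_\vartheta S_b$ is the $5$-primary part of $\Sel_\lambda S_b$. It has bounded average size by Theorem \ref{thm:pol}.

The twist $S^{(5)}$ inherits a polarization. The $5$-primary part of its kernel is the $5$-torsion of $y^2=x^3+25a_2x+125a_3$. The substitution $(a_2,a_3,t)\mapsto(25a_2,125a_3,t)$ is injective on $\Z^3$ and increases heights by a bounded factor. Applying Theorem \ref{thm:pol} in the new coordinates shows that $\Sel_\vartheta S_b^{(5)}$ also has bounded average size.

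The exact sequence $\Sel_\vartheta S_b\to\Sel_5S_b\to\Sel_\vartheta S_b^{(5)}$ gives
\[
5^{\rk S_b(\Q)/2}\le(\#\Sel_5S_b)^{1/2}\le\tfrac12\bigl(\#\Sel_\vartheta S_b+\#\Sel_\vartheta S_b^{(5)}\bigr).
\]
Finally, $S_b$ and $S_b^{(5)}$ are isogenous over $\Q$. Hence $\rk S_b(\Q(\sqrt5))=2\rk S_b(\Q)$.
\end{proof}

\end{document}
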